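# The Israel–Stewart equations near equilibrium: nonlinear stability without diffusion, ill-posedness with it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Israel–Stewart equations of dissipative relativistic fluids on Minkowski space $\mathbb R^{1+3}$, without symmetry. With shear and bulk viscosity and no diffusion, we prove that equilibrium is nonlinearly stable. When heat flux or particle diffusion is added, we prove that the equations are not hyperbolic near equilibrium, under explicit generic conditions on the transport coefficients. Almost every nearby state has complex characteristic speeds, and generic small Sobolev data have no local solution.

## 1. Introduction

The Israel–Stewart equations [2] and their DNMR version [3] are the standard model of a dissipative relativistic fluid. The bulk stress $\Pi$, the shear stress $\pi$, and the heat flux or diffusion current $q$ are dynamical variables. Hiscock and Lindblom [4] characterized stability and causality of the equations *linearized at equilibrium*. Two nonlinear questions have remained open in three dimensions.

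1. Are the complete equations, with both $\pi$ and $q$, hyperbolic and well-posed near equilibrium?
2. Is equilibrium nonlinearly stable in the presence of shear viscosity?

**Previous results.** Without $q$, local well-posedness is known in Sobolev spaces with bulk viscosity alone [5], and in Gevrey spaces with bulk and shear viscosity [6]. The recent paper [7] obtains strong hyperbolicity and local Sobolev solutions with both viscosities. All these results are local in time.

With $q$, breakdown for large deviations from equilibrium was found in [8]. Nonlinear causality conditions for diffusion alone are derived in [9], which leaves hyperbolicity and well-posedness in $3+1$ dimensions open. For Grad's nonrelativistic 13-moment system, Cai, Fan and Li [10] showed that equilibrium lies on the boundary of the hyperbolicity region.

Global small solutions are known for symmetric hyperbolic fluid theories on the torus [11], for first-order theories [12], and for balance laws all of whose modes are dissipated [13]. The viscous system studied here is given in neither symmetric nor conservative form, and it has an undamped mode.

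**New results.** Theorem 1 answers Question 2 affirmatively for the equations without $q$. Theorems 2 and 3 answer Question 1 negatively, in both the Landau and the Eckart frame. To my knowledge, neither answer was known.

**Method.** Jiang and Luo [1] study a unit vector field $d$ obeying a damped wave map equation coupled to a fluid. They retain the cancellations of the basic energy law at top order. They then add the cross term $(\partial^k\dot d,\partial^kd)$ to turn partial damping into full dissipation.

Here the unit vector is the four-velocity $u$, and $\operatorname{div}\pi$ plays the role of $-\dot u$. Their cross term becomes $(\pi,\partial u)$, a compensating function in the sense of [14]. There is no given energy law to supply the top-order cancellation, so we construct one microlocally (Lemma 4). With diffusion, we find a topological obstruction to any such construction.

Other ingredients also have precedents. The treatment of the undamped mode follows the scheme of [15]. Formula (9) is a standard device for matrix polynomials [16]. Topologically forced eigenvalue crossings and oscillatory test functions go back to crystal optics and to Lax [17].

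## 2. Equations and results

### 2.1 Notation

Write $u=(\sqrt{1+|\mathbf u|^2},\mathbf u)$. Let $e_1,e_2,e_3$ be the frame obtained from the standard one by the pure boost taking $\partial_t$ to $u$. In this frame, $q\in\mathbb R^3$ and $\pi$ is a symmetric tracefree $3\times3$ matrix. All algebraic constraints then hold identically.

Let $D$ and $\nabla_i$ be the derivatives along $u$ and $e_i$, followed by projection orthogonal to $u$. Let $\langle\cdot\rangle$ denote the symmetric tracefree part. Put
$$a=Du,\quad L_{ij}=e_i\cdot\nabla_ju,\quad \theta=\operatorname{tr}L,\quad \sigma=\langle L\rangle,\quad \Omega=\tfrac12(L-L^T).$$
The pressure $P$, the temperature $T$ and the thermal potential $\alpha$ are smooth functions of the energy density $\varepsilon$ and the particle density $n$. Set $h=\varepsilon+P+\Pi$.

The coordinate gradient on $\mathbb R^3$ is $\partial$. The $L^2$ norm and inner product are $\|\cdot\|$ and $(\cdot,\cdot)$.

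### 2.2 Without diffusion

The viscous system **(V)** is
$$\begin{aligned}
D\varepsilon+h\theta+\pi:\sigma&=0, &&\text{(1a)}\\
Dn+n\theta&=0,&&\text{(1b)}\\
(h+\pi)a+\nabla(P+\Pi)+\operatorname{div}\pi&=0,&&\text{(1c)}\\
D\Pi+\beta_\Pi\theta+c_1\pi:\sigma&=-\Pi/\tau_\Pi+R_\Pi,&&\text{(1d)}\\
D\pi+2\beta_\pi\sigma+c_2\theta\pi+c_3\langle\pi\sigma\rangle+c_4\langle\pi\Omega\rangle&=-\pi/\tau_\pi+R_\pi.&&\text{(1e)}
\end{aligned}$$
The coefficients are arbitrary smooth Lorentz-invariant functions of the state $U$. The terms $R$ are smooth covariant functions of $U$ that vanish to second order in the dissipative variables. This includes the equations of [6], together with the vorticity coupling $c_4$.

Fix a constant equilibrium $\bar U$ with $\mathbf u=0$. Assume throughout that, at $\bar U$,
$$h,\quad c_s^2:=P_\varepsilon+nP_n/h,\quad \beta_\Pi,\quad\beta_\pi,\quad\tau_\Pi,\quad\tau_\pi\quad\text{are positive.}$$
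Put $c_L^2=c_s^2+(\beta_\Pi+\frac43\beta_\pi)/h$, evaluated at $\bar U$.

Everything below also applies to models without bulk stress. One deletes $\Pi$ and (1d), sets $\beta_\Pi=0$ in the formulas, and lowers the dimension counts accordingly.

**Theorem 1.** *Let $s\ge3$ be an integer. If $\epsilon=\|U_0-\bar U\|_{H^s\cap L^1}$ is sufficiently small, then (V) has a unique solution $U\in\bar U+C([0,\infty);H^s)$ with datum $U_0$, and $\|U(t)-\bar U\|_{H^s}\le C\epsilon$. Moreover, $W=(P-\bar P,\mathbf u,\Pi,\pi)$ and $Z=(\Pi,\pi)$ satisfy*
$$\|W(t)\|\le C\epsilon(1+t)^{-3/4},\qquad \|\partial W(t)\|_{H^{s-1}}+\|Z(t)\|\le C\epsilon(1+t)^{-5/4}.$$

The remaining variable cannot decay in general, since every configuration with $W=0$ is stationary.

### 2.3 With diffusion

The Landau-frame system **(L)** consists of (1a), (1c)–(1e), and
$$\begin{aligned}
&Dn+n\theta+\operatorname{div}q+q\cdot a=0,&&\text{(2a)}\\
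&Dq+\beta_q\nabla\alpha+d_1\theta q+d_2\sigma q+d_3\Omega q+d_4\nabla\Pi+d_5\operatorname{div}\pi\\
&\qquad+d_6\Pi\nabla P+\pi(d_7\nabla\alpha+d_8\nabla P)=-q/\tau_q+R_q.&&\text{(2b)}
\end{aligned}$$

The complete quasilinear system **(DNMR)** of [3] has the following further terms:

- in (1d), multiples of $\operatorname{div}q$, $q\cdot\nabla\alpha$ and $q\cdot\nabla P$;
- in (1e), multiples of $\langle\nabla q\rangle$, $\langle q\otimes\nabla\alpha\rangle$ and $\langle q\otimes\nabla P\rangle$.

The truncated Eckart-frame system **(E)** consists of (1b), (1d), (1e) with all $c_i=0$, and
$$\begin{aligned}
D\varepsilon+h\theta+\pi:\sigma+\operatorname{div}q+2q\cdot a&=0,&&\text{(3a)}\\
(h+\pi)a+\nabla(P+\Pi)+\operatorname{div}\pi+Dq+\theta q+Lq&=0,&&\text{(3b)}\\
Dq+\beta_q(a+\nabla\log T)&=-q/\tau_q,&&\text{(3c)}
\end{aligned}$$
where $0<\beta_q<h$.

The complete Eckart-frame system **(IS)** of [2, 4] consists of (1b), (3a), (3b), and
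$$\begin{aligned}
&\beta_0D\Pi+\theta+J_0\Pi-\alpha_0\partial_\mu q^\mu-\gamma_0Tq\cdot\nabla\tfrac{\alpha_0}T=-\Pi/\zeta,\\
&\beta_1Dq+a+\nabla\log T+J_1q-\alpha_0\nabla\Pi-\alpha_1(\operatorname{div}\pi+\pi a)+\gamma_2\Omega q\\
&\qquad-(1-\gamma_0)T\Pi\nabla\tfrac{\alpha_0}T-(1-\gamma_1)T\pi\nabla\tfrac{\alpha_1}T=-q/(\kappa T),\\
&\beta_2D\pi+\sigma+J_2\pi+\big\langle\gamma_3\pi\Omega-\alpha_1\nabla q-\gamma_1Tq\otimes\nabla\tfrac{\alpha_1}T\big\rangle=-\pi/(2\eta).
\end{aligned}$$
Here $J_i=\frac T2\partial_\mu(\beta_iu^\mu/T)$, and the coefficients are functions of $(\varepsilon,n)$.

When the surfaces $t=\text{const}$ are noncharacteristic at $\bar U$, each system takes the form
$$\partial_tU+A^j(U)\partial_jU=F(U),\qquad A(U,\xi):=A^j(U)\xi_j \tag{4}$$
near $\bar U$. This is automatic except for (IS), where we assume $h\beta_1>1$.

The equilibrium shear-wave speed $c_T$ is given by $c_T^2=\beta_\pi/h$ for (V) and (L), and by $c_T^2=\beta_\pi/(h-\beta_q)$ for (E). With all quantities evaluated at $\bar U$, define $\vartheta=\beta_qT_\varepsilon/T$ and
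$$\begin{aligned}
\varrho&=\beta_q(h\alpha_\varepsilon+n\alpha_n)+d_4\beta_\Pi+\tfrac43d_5\beta_\pi,\\
\Delta_L&=h(c_L^2-c_T^2)(\beta_q\alpha_n-c_T^2)-P_n\varrho,\\
\Delta_E&=h(c_L^2-c_T^2)(\vartheta-c_T^2)-\beta_q(P_\varepsilon-c_T^2)^2.
\end{aligned}$$

Call a state *chiral* if $\det(q,\pi q,\pi^2q)\ne0$. Chiral states form an open dense set of full measure.

**Theorem 2.** *In each of cases (i)–(iii), every chiral state $U$ in a neighbourhood of $\bar U$ admits a real $\xi$ for which $A(U,\xi)$ has a nonreal eigenvalue.*

*(i) System (L), provided that at $\bar U$*
$$P_n\,\Delta_L\Big(c_T^2-\frac{c_3+c_4}4\Big)\Big(c_T^2-c_2-\frac{c_3}6\Big)\Big(c_T^2-\frac{d_2-d_3}2\Big)\neq0.$$

*(ii) System (E), provided that $\Delta_E\,[P_\varepsilon-c_T^2+2c_T^2(\vartheta-P_\varepsilon)]\ne0$ at $\bar U$.*

*(iii) System (IS) with any fixed equation of state, or (DNMR) with a fixed equation of state having $P_n\ne0$, for almost every choice of parameters with $c_T^2>0$. The parameters are the values of the coefficients at $\bar U$ and, for (IS), their first derivatives.*

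*There is also a second obstruction.*

*(iv) For (L), suppose that $dP\wedge d\alpha\ne0$ and $\beta_qd_8+d_5d_7\ne0$ at $\bar U$. Then, at every nearby state with $\pi\neq0$, the matrix $A(U,\xi)$ is nondiagonalizable for some real $\xi$.*

**Theorem 3.** *Assume any of (i)–(iv), and let $s\ge3$ be an integer. In a sufficiently small $H^s$ ball about $\bar U$, consider the data that admit a solution*
$$U-\bar U\in L^\infty(0,t_0;H^s)\cap C([0,t_0];H^{s-1})$$
*for some $t_0>0$. These data form a meagre set.*

**Examples.**

- For the minimal model $c_i=d_i=0$ with $P_n\neq0$, case (i) holds for all but at most one value of $\beta_q$. Indeed, $\Delta_L$ is affine in $\beta_q$ and nonzero at $\beta_q=0$.
- Take the commonly used values $c_T^2=\frac15$, $c_2=\frac43$, $c_3=\frac{10}7$, $d_2=\frac35$, with $c_4\in\{0,\pm2\}$ and $d_3\in\{0,\pm1\}$. Then (i) reduces to $P_n\Delta_L\ne0$.
- The massless Boltzmann gas has $P_n=0$. Its 14-moment DNMR equations have the form (L), with $\beta_q=n/12$, $d_7=-d_5=1/(20T)$ and $d_8=1/(80PT)$. Since $P=nT$, case (iv) applies.

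We do not classify the exceptional coefficients. We also make no claim about models with diffusion but no shear stress.

### 2.4 Computing symbols

Describe a variation $X$ of the state by $\hat\varepsilon,\hat n,\hat\Pi$ and by the frame components $v,\hat\pi,\hat q$ of the variations of $u,\pi,q$. For a covector $\Xi=(-\lambda,\xi)$, put $\omega=-\Xi(u)$ and $k_i=\Xi(e_i)$. These are affine in $\lambda$, and equal $\lambda$ and $\xi_i$ when $\mathbf u=0$.

The principal symbol is obtained by substituting $D\to-\omega$ and $\nabla\to k$. In particular, $a\to-\omega v$ and $L\to vk^T$. Write $Y_u,Y_\Pi,Y_\pi,\dots$ for the resulting left sides of the equations for $u,\Pi,\pi,\dots$. Together they form
$$\mathcal PX=A^0(U)\,(A(U,\xi)-\lambda)X,$$
where $A^0$ is invertible.

At $\bar U$, with $\xi=e_3$, the symbol splits into three blocks:

- a scalar block, acting on $(\hat\varepsilon,\hat n,v_3,\hat\Pi,\hat\pi_{33},\hat q_3)$;
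- a vector block, acting on $(v_\perp,(\hat\pi\xi)_\perp,\hat q_\perp)$;
- a tensor block, acting on the transverse tracefree part of $\hat\pi$.

The tensor block has eigenvalue $0$. The nonzero eigenvalues of the vector block are $\pm c_T$, each double.

## 3. Proof of Theorem 1

### 3.1 Reduction and symmetrizer

Let $\varsigma(\varepsilon,n)$ be a local first integral of the vector field $(\varepsilon+P)\partial_\varepsilon+n\partial_n$, with $\varsigma=0$ and $d\varsigma\ne0$ at $\bar U$. Since $c_s^2>0$, the pair $(\varsigma,P)$ is a coordinate system. Equations (1a) and (1b) become
$$DP+(hP_\varepsilon+nP_n)\theta+P_\varepsilon\,\pi:\sigma=0,\qquad D\varsigma+\varsigma_\varepsilon(\Pi\theta+\pi:\sigma)=0.$$

In this section we write $U=(\varsigma,W)$, so that equilibrium is $U=0$. No derivative of $\varsigma$ occurs in the equations for $W$. With $w=\mathbf u/u^0$, the system therefore reads
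$$\begin{aligned}
\partial_tW+A^j(U)\partial_jW&=-BW+\tilde B(U)Z,\\
(\partial_t+w\cdot\partial)\varsigma+g^j(U)\partial_jW&=f(U)Z,
\end{aligned}\tag{5}$$
where $\tilde B(0)=0$. Here $A$ denotes only the $10\times10$ block acting on $W$, and $g=g^j\xi_j$.

The linearization of the first equation has constant coefficients:
$$\begin{aligned}
\partial_tP&=-hc_s^2\operatorname{div}\mathbf u,& h\partial_t\mathbf u&=-\partial(P+\Pi)-\operatorname{div}\pi,\\
\partial_t\Pi&=-\beta_\Pi\operatorname{div}\mathbf u-\Pi/\tau_\Pi,&\partial_t\pi&=-2\beta_\pi\langle\partial\mathbf u\rangle-\pi/\tau_\pi.
\end{aligned}\tag{6}$$
Use orthonormal coordinates for the constant quadratic form
$$|W|^2=\frac{(P-\bar P)^2}{hc_s^2}+h|\mathbf u|^2+\frac{\Pi^2}{\beta_\Pi}+\frac{|\pi|^2}{2\beta_\pi}.$$
Then each $A^j(0)$ is symmetric, and $BW\cdot W\ge c|Z|^2$.

**Lemma 4.** *For small $U$ there are a real symmetric matrix $H(U,\xi)$ and a row vector $\mathsf m(U,\xi)$, smooth and homogeneous of degree zero in $\xi\neq0$, such that*
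$$H(0,\xi)=I,\qquad HA=(HA)^T,\qquad g+\mathsf mA=(w\cdot\xi)\,\mathsf m.$$

*Proof.* Take $|\xi|=1$. The matrix $A(0,\xi)$ has simple eigenvalues $\pm c_L$, double eigenvalues $\pm c_T$, and the fourfold eigenvalue $0$. Since $0<c_T<c_L$, the five groups have real smooth spectral projectors $E_{L\pm},E_{T\pm},E_0$ for small $U$.

*The zero group.* Take $\omega=0$, that is, $\lambda=w\cdot\xi$. Every variation with
$$\hat\varsigma=0,\qquad v=0,\qquad(\hat P+\hat\Pi)k+\hat\pi k=0$$
lies in the kernel of the full symbol. These variations form a four-dimensional space, which must be the range of $E_0$. Hence $AE_0=(w\cdot\xi)E_0$ and $gE_0=0$.

Set $\mathsf m=g(w\cdot\xi-A+E_0)^{-1}$. Then $\mathsf mE_0=0$, so $\mathsf m(w\cdot\xi-A)=g$.

*The shear groups.* Their eigenvalues split and cross when $\pi\neq0$, so a different argument is needed. With $\hat\sigma$ and $\hat\Omega$ formed from $vk^T$, we have
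$$\begin{aligned}
2\hat\sigma k&=|k|^2v+\tfrac13(k\cdot v)k,\\
\langle\pi\hat\sigma\rangle k&=\tfrac14|k|^2\pi v+\tfrac14(k\cdot\pi k)v-\tfrac1{12}(k\cdot v)\pi k-\tfrac1{12}(\pi k\cdot v)k,\\
\langle\pi\hat\Omega\rangle k&=\tfrac14\big[|k|^2\pi v-(k\cdot\pi k)v-(k\cdot v)\pi k+(\pi k\cdot v)k\big].
\end{aligned}$$
It follows that
$$\omega Y_u+(Y_P+Y_\Pi)k+Y_\pi k=Mv,\tag{7}$$
where
$$M=m_0I+m_1\pi+m_2kk^T+m_3k(\pi k)^T+m_4(\pi k)k^T$$
and
$$\begin{aligned}
m_0&=-h\omega^2+\beta_\pi|k|^2+\tfrac{c_3-c_4}4\,k\cdot\pi k,& m_1&=-\omega^2+\tfrac{c_3+c_4}4|k|^2,\\
m_2&=hP_\varepsilon+nP_n+\beta_\Pi+\tfrac13\beta_\pi,& m_3&=P_\varepsilon+c_1-\tfrac{c_3}{12}+\tfrac{c_4}4,\\
m_4&=c_2-\tfrac{c_3}{12}-\tfrac{c_4}4.
\end{aligned}$$

The matrix $M$ need not be symmetric, but
$$S(\lambda)=(k^TMk)M-Mkk^TM$$
is symmetric. Indeed, $Sk=0$ and $k^TS=0$, while for $y,z\perp k$,
$$z^TSy=(k^TMk)\,z^T(m_0+m_1\pi)y-(m_1+m_3|k|^2)(m_1+m_4|k|^2)(z\cdot\pi k)(y\cdot\pi k).$$

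Let $\Gamma$ be the map $X\mapsto v$. Write $\Gamma^TS(\lambda)\Gamma=\sum_iG_i\lambda^i$, where each $G_i$ is symmetric. By (7), this polynomial equals $Q(\lambda)(A-\lambda)$ for a matrix polynomial $Q$. Comparing coefficients and telescoping gives
$$\sum_iG_iA^i=0.\tag{8}$$
Define the symmetric matrix
$$H_T=\sum_i\sum_{j+l=i-1}(A^T)^jG_iA^l.\tag{9}$$
By (8) and its transpose,
$$H_TA-A^TH_T=\sum_i\big(G_iA^i-(A^T)^iG_i\big)=0.$$

At $U=0$ we have $S=h^2(c_L^2-\lambda^2)(c_T^2-\lambda^2)(I-\xi\xi^T)$. On the $\pm c_T$ eigenspace, $|X|^2=2h|v|^2$. There,
$$X^TH_TX=v^TS'(\pm c_T)v=\mp c_Th(c_L^2-c_T^2)|X|^2.$$
The projectors are orthogonal at $U=0$. Therefore
$$H=E_0^TE_0+\sum_\pm\left(E_{L\pm}^TE_{L\pm}\mp\frac{E_{T\pm}^TH_TE_{T\pm}}{c_T\bar h(c_L^2-c_T^2)}\right)$$
equals $I$ at $U=0$. Each summand, multiplied on the right by $A$, is symmetric. ∎

The positive form $|\hat\varsigma+\mathsf mX|^2+X^THX$ symmetrizes the full symbol of (5). We may thus apply the standard local existence theorem [18]: *a system (4) with smooth coefficients, $F(0)=0$, and a smooth positive symbolic symmetrizer has a unique solution in $C([0,t_0];H^s)$ for $s>5/2$, with $t_0$ bounded below in terms of $\|U_0\|_{H^s}$.* To define the coefficients for all $U$, compose them with a smooth map into a small ball that is the identity near $0$.

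It remains to prove a priori bounds. Assume that $\|U\|_{H^s}\le\delta$ on $[0,t_0]$, with $\delta$ small. Constants below are independent of $\delta$ and $t_0$.

### 3.2 The top-order energy

For a symbol $b(U,\xi)$ homogeneous in $\xi$, let $\operatorname{Op}(b)$ be the operator with symbol $b(U(t,x),\xi)$. Write $\equiv$ for equality up to an operator of norm $O(\delta)$ on $L^2$.

If $b$ has degree zero, then $\operatorname{Op}(b)$ is bounded and $\partial_t\operatorname{Op}(b)\equiv0$. Also $\operatorname{Op}(H)\equiv I$. If $b_1$ has degree one and $\phi$ is a smooth matrix function, then
$$\begin{gathered}
\operatorname{Op}(b)\phi(U)\partial_j\equiv\operatorname{Op}(ib\phi\xi_j),\qquad
\phi(U)\partial_j\operatorname{Op}(b)\equiv\operatorname{Op}(i\phi b\xi_j),\\
\operatorname{Op}(b_1)^*\equiv\operatorname{Op}(b_1^*).
\end{gathered}\tag{10}$$
To verify these facts, expand the symbols in spherical harmonics, whose coefficients decay rapidly. For a multiplier $\chi$ of degree one, Young's inequality in Fourier variables gives
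$$\|[\chi(-i\partial),\psi]\|_{L^2\to L^2}\le C\operatorname{Lip}(\chi)\,\||\xi|\hat\psi\|_{L^1}\le C\operatorname{Lip}(\chi)\|\psi\|_{H^3}.$$
This bound and $\|\partial_{t,x}U\|_{L^\infty}\le C\delta$ yield the claims. The top-order identities below are justified by Friedrichs mollification.

Put
$$\mathcal D=\|\partial W\|_{H^{s-1}}+\|Z\|,\qquad N=(A^j(0)-A^j(U))\partial_jW+\tilde B(U)Z.$$
Then $W$ solves (6) with source $N$. The Sobolev product and commutator estimates give
$$\|N\|_{L^1}+\|N\|_{H^{s-1}}\le C\delta\mathcal D.\tag{11}$$
For $V=\partial^\gamma W$ with $1\le|\gamma|\le s$, they also give
$$\partial_tV+A^j(U)\partial_jV=-BV+O_{L^2}(\delta\mathcal D).\tag{12}$$
Since $HA$ is symmetric, (10) and (12) imply
$$\frac d{dt}\operatorname{Re}(\operatorname{Op}(H)V,V)+c\|\partial^\gamma Z\|^2\le C\delta\mathcal D^2.\tag{13}$$
The equations for $Z$ give directly
$$\frac d{dt}\|Z\|^2+c\|Z\|^2\le C\|\partial W\|^2+C\delta\mathcal D^2.\tag{14}$$

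### 3.3 The cross term and decay

For solutions of (6),
$$\begin{aligned}
\tfrac d{dt}(\pi,\partial\mathbf u)&=-2\beta_\pi\|\langle\partial\mathbf u\rangle\|^2-\tau_\pi^{-1}(\pi,\partial\mathbf u)+h^{-1}(\operatorname{div}\pi,\partial(P+\Pi)+\operatorname{div}\pi),\\
\tfrac d{dt}(\mathbf u,\partial P)&=-h^{-1}\|\partial P\|^2-h^{-1}(\partial\Pi+\operatorname{div}\pi,\partial P)+hc_s^2\|\operatorname{div}\mathbf u\|^2.
\end{aligned}$$
Moreover, $2\|\langle\partial\mathbf u\rangle\|^2\ge\|\partial\mathbf u\|^2$. Set
$$\mathcal X(W)=(\pi,\partial\mathbf u)+\kappa_1(\mathbf u,\partial P)$$
with a fixed small $\kappa_1>0$. Including the source, we obtain
$$\tfrac d{dt}\mathcal X(W)+c\|\partial W\|^2\le C\|Z\|_{H^1}^2+C\|N\|\|\partial W\|.\tag{15}$$
The same inequality holds for derivatives of $W$, $Z$ and $N$.

For a fixed small $\kappa_2>0$, the functional
$$\mathcal E=\|Z\|^2+\sum_{1\le|\gamma|\le s}\operatorname{Re}(\operatorname{Op}(H)\partial^\gamma W,\partial^\gamma W)+\kappa_2\sum_{1\le|\gamma|\le s-1}\mathcal X(\partial^\gamma W)$$
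is equivalent to $\mathcal D^2$. For small $\delta$, estimates (11) and (13)–(15) give
$$\mathcal E'+c\mathcal E\le C\|\partial W\|^2.\tag{16}$$

When $N=0$, the calculation leading to (15) holds at each frequency. Let $\hat{\mathcal X}$ be the Fourier density of $\mathcal X$. Then $|\hat W|^2+\kappa_2(1+|\xi|^2)^{-1}\hat{\mathcal X}$ is equivalent to $|\hat W|^2$ and decays at rate $c|\xi|^2/(1+|\xi|^2)$. Splitting the frequencies at $|\xi|=1$, we find that the semigroup $\mathcal G(t)$ of (6) satisfies
$$\|\partial^i\mathcal G(t)\psi\|\le C(1+t)^{-3/4-i/2}\|\psi\|_{L^1\cap H^1},\qquad i=0,1.$$

Let $\mathcal M=\sup_{[0,t_0]}(1+t)^{5/4}\mathcal D(t)$. Duhamel's formula and (11) give
$$\|\partial^iW(t)\|\le C(\epsilon+\delta\mathcal M)(1+t)^{-3/4-i/2},\qquad i=0,1.$$
Inserting the case $i=1$ into (16) yields $\mathcal M\le C(\epsilon+\delta\mathcal M)$. Hence $\mathcal M\le C\epsilon$. This proves both decay estimates on $[0,t_0]$.

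### 3.4 The undamped variable

A direct estimate of $\varsigma$ loses a derivative through the term $g^j\partial_jW$. To avoid this, set $\Psi_0=\varsigma$ and
$$\Psi_\gamma=\partial^\gamma\varsigma+\operatorname{Op}(\mathsf m)\partial^\gamma W,\qquad1\le|\gamma|\le s.$$
Since $w$ depends only on $\mathbf u$, we have $\|[\partial^\gamma,w]\cdot\partial\varsigma\|\le C\delta\mathcal D$. By (5), (10) and (12), for $\gamma\neq0$,
$$(\partial_t+w\cdot\partial)\Psi_\gamma=\operatorname{Op}\big(i[(w\cdot\xi)\mathsf m-\mathsf mA-g]\big)\partial^\gamma W+O_{L^2}(\mathcal D).$$
The displayed symbol vanishes by Lemma 4. For $\gamma=0$, the right side is $O_{L^2}(\mathcal D)$ directly from (5). Thus
$$\tfrac d{dt}\|\Psi_\gamma\|\le C\mathcal D(1+\|\Psi_\gamma\|).$$

Since $\int_0^{t_0}\mathcal D\,dt\le C\epsilon$, we obtain $\|\varsigma\|_{H^s}\le C\epsilon$. Therefore $\|U\|_{H^s}\le C\epsilon<\delta/2$ when $\epsilon$ is small. The continuity argument and local existence complete the proof of Theorem 1. ∎

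## 4. Proof of Theorem 2

### 4.1 A topological obstruction

Consider any smooth system (4) for $U=(\varepsilon,n,\mathbf u,\Pi,\pi,q)$ that is covariant under boosts, rotations and spatial reflections. Assume:

**(T)** For $|\xi|=1$, the matrix $A(\bar U,\xi)$ has a real eigenvalue $c_T$ of algebraic multiplicity two. The map $X\mapsto v$ takes its eigenspace bijectively onto $\xi^\perp$.

Let $U$ be near $\bar U$, with $\mathbf u=0$. The two eigenvalues near $c_T$ have a real invariant plane, which $X\mapsto v_\perp$ identifies with $\xi^\perp$. The restriction of $A(U,\xi)$ thus defines a smooth, $O(3)$-equivariant family of real maps
$$K(U,\xi):\xi^\perp\to\xi^\perp.$$

Rotate so that $\xi=e_3$, and decompose $U-\bar U$ as follows:

- $z$ collects the scalars $\varepsilon-\bar\varepsilon,\ n-\bar n,\ \Pi,\ \pi_{33},\ q_3$;
- $p=(\pi\xi)_\perp$ and $r=q_\perp$ are vectors in $\mathbb R^2$;
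- $\Theta$ is the tracefree part of the transverse block $\pi_{\perp\perp}$.

Write
$$K=\tfrac12(\operatorname{tr}K)I+\Sigma+bJ,$$
where $\Sigma$ is symmetric and tracefree, and $J$ is rotation by a right angle. Under $Q\in O(2)$, the matrix $\Sigma$ transforms like $\Theta$, while $b$ is multiplied by $\det Q$. The Taylor expansions at $\bar U$ therefore have the form
$$\Sigma=\mathfrak s\,\Theta+O(|U-\bar U|^2),\qquad b=\mathfrak b\,p\wedge r+O(|U-\bar U|^3),\tag{17}$$
with real constants $\mathfrak s,\mathfrak b$. Indeed, the equivariant linear maps into tracefree symmetric matrices are the multiples of $\Theta$. The pseudoscalar polynomials of degree at most two are the multiples of $p\wedge r=p_1r_2-p_2r_1$.

**Proposition 5.** *Assume (T) and $\mathfrak s\mathfrak b\ne0$. At every chiral state near $\bar U$, the matrix $A(U,\xi)$ has a nonreal eigenvalue for some real $\xi$.*

*Proof.* First suppose $\mathbf u=0$. If $\Sigma(U,\xi)$ were nonzero for every $\xi\in S^2$, its positive eigendirection would be a continuous tangent line field on $S^2$. No such field exists. Hence $\Sigma=0$ in some direction, which we rotate to $e_3$. The eigenvalues of $K$ there are $\frac12\operatorname{tr}K\pm ib$. We show that $b\ne0$.

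Since $\mathfrak s\neq0$, the implicit function theorem shows that, near $\bar U$,
$$\Sigma=0\iff\Theta=\Theta_*(z,p,r).$$
By uniqueness, the smooth function $\Theta_*$ is $O(2)$-equivariant. In particular, it is even in $(p,r)$ and vanishes at $p=r=0$. Let $b_*(z,p,r)$ be the value of $b$ at $\Theta=\Theta_*$. Its quadratic Taylor polynomial is $\mathfrak b\,p\wedge r$.

If $p\wedge r=0$, a reflection fixes both $p$ and $r$, so $b_*=0$. Rotate about $e_3$ so that $p_2=0$. Then $b_*$ vanishes on each of the sets $p_1=0$ and $r_2=0$. Consequently,
$$b_*=p_1r_2\int_0^1\!\!\int_0^1\partial_{p_1}\partial_{r_2}b_*\big(z,(s_1p_1,0),(r_1,s_2r_2)\big)\,ds_1ds_2=(\mathfrak b+o(1))\,p\wedge r.$$

Thus $b=0$ forces $p\wedge r=0$. In that case, the reflection fixing $p$ and $r$ also fixes $\Theta_*$, and hence fixes the whole state. Its mirror plane contains $q$ and is invariant under $\pi$. Then $\det(q,\pi q,\pi^2q)=0$, contrary to chirality.

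Now allow small $\mathbf u$. Suppose that $A(U,\xi)$ has real spectrum for every real $\xi$. Then the homogeneous polynomial $\det(\Xi_0I+A^j(U)\Xi_j)$ is hyperbolic with respect to $dt$. By Gårding's theorem [19], it is hyperbolic with respect to every covector in the component of its nonvanishing set that contains $dt$.

For $U$ near $\bar U$, that component contains $-u_\mu dx^\mu$. Boosting to the rest frame gives a chiral state with $\mathbf u=0$ and real spectrum in every direction. This contradicts the first part. ∎

### 4.2 Computing $\mathfrak s$ and $\mathfrak b$

Fix $\xi=e_3$ and $\lambda=c_T$. Let $\mathcal R$ be the inverse of $X\mapsto v_\perp$ on the invariant plane. Then
$$\mathcal P\mathcal R=A^0\mathcal R(K-\lambda).$$
Subscripts on $\mathcal P,\mathcal R,K$ will denote Taylor terms in $U-\bar U$.

Choose an equivariant two-row matrix $l$ whose rows span the left kernel of $\mathcal P_0$. By (T), $lA^0(\bar U)\mathcal R_0=\nu I$ with $\nu\ne0$. At first order,
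$$\nu K_1=l\mathcal P_1\mathcal R_0.\tag{18}$$
If only $p$ and $r$ are nonzero, then $K_1=0$ by symmetry, and
$$\mathcal P_0\mathcal R_1=-\mathcal P_1\mathcal R_0,\qquad\nu K_2=l\mathcal P_1\mathcal R_1+l\mathcal P_2\mathcal R_0.\tag{19}$$

In all our systems, the symbol is affine in $(\pi,q)$, apart from the dependence of its scalar coefficients. Hence $l\mathcal P_2\mathcal R_0$ is a multiple of $I$ and does not affect $\mathfrak b$.

**Case (i).** Take $lY=(Y_\pi\xi+\lambda Y_u)_\perp$. The transverse part of (7) is unchanged in (L), so
$$l\mathcal PX=(m_0+m_1\pi_{\perp\perp})v_\perp+(c_2+\tfrac{c_3}6-\lambda^2)\,p\,v_3.$$
By (18), $\nu\mathfrak s=\frac{c_3+c_4}4-\lambda^2$. By (19), for $y\in\mathbb R^2$ and up to a multiple of the identity in $K_2$,
$$\nu K_2y=(c_2+\tfrac{c_3}6-\lambda^2)\,p\,v_3.$$
Here $v_3=\rho_p\,p\cdot y+\rho_r\,r\cdot y$ is the longitudinal velocity of $\mathcal R_1y$. Only $\rho_r$ contributes to the antisymmetric part of $K_2$.

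To find $\rho_r$, set $p=0$ and $x=\hat q_3-\lambda\,r\cdot y$. The scalar rows of the first equation in (19) give
$$\lambda\hat\varepsilon=hv_3,\quad\lambda\hat n=nv_3+x,\quad\lambda\hat\Pi=\beta_\Pi v_3,\quad\lambda\hat\pi_{33}=\tfrac43\beta_\pi v_3.$$
Substituting into the longitudinal parts of (1c) and (2b), we obtain
$$\begin{aligned}
h(c_L^2-\lambda^2)v_3+P_nx&=0,\\
\varrho v_3+(\beta_q\alpha_n-\lambda^2)x&=\lambda\big(\lambda^2-\tfrac{d_2-d_3}2\big)\,r\cdot y.
\end{aligned}$$
The determinant is $\Delta_L$. Thus $\Delta_L\ne0$ excludes $c_T$ from the spectrum of the scalar block, and (T) holds. Cramer's rule gives
$$\rho_r=-\lambda P_n\big(\lambda^2-\tfrac{d_2-d_3}2\big)\big/\Delta_L.$$
Under the hypothesis of (i), we conclude that $\mathfrak s\mathfrak b\ne0$. Proposition 5 applies.

**Case (ii).** Take $lY=(Y_\pi\xi+\lambda Y_u-\lambda Y_q)_\perp$. Then
$$l\mathcal PX=\big[\beta_\pi-\lambda^2(h-\beta_q)+\lambda q_3-\lambda^2\pi_{\perp\perp}\big]v_\perp+\lambda(r-\lambda p)v_3.$$
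Hence $\nu\mathfrak s=-\lambda^2\ne0$. Up to a multiple of $I$,
$$\nu K_2=\lambda(r-\lambda p)(\rho_pp+\rho_rr)^T.$$
Therefore $\mathfrak b\ne0$ exactly when $\rho_p+\lambda\rho_r\ne0$.

Set $x=\hat q_3+(p-2\lambda r)\cdot y$. Now $\lambda\hat\varepsilon=hv_3+x$ and $\lambda\hat n=nv_3$, while $\hat\Pi$ and $\hat\pi_{33}$ are as before. Using the equilibrium Maxwell relation $hT_\varepsilon+nT_n=TP_\varepsilon$, the longitudinal parts of (3b) and (3c) become
$$\begin{aligned}
h(c_L^2-\lambda^2)v_3+(P_\varepsilon-\lambda^2)x&=2\lambda^3r\cdot y,\\
\beta_q(P_\varepsilon-\lambda^2)v_3+(\vartheta-\lambda^2)x&=2\lambda^3r\cdot y-\lambda^2p\cdot y.
\end{aligned}$$
The determinant is $\Delta_E\neq0$, so (T) holds. Moreover,
$$\Delta_E\rho_p=\lambda^2(P_\varepsilon-\lambda^2),\qquad\Delta_E\rho_r=2\lambda^3(\vartheta-P_\varepsilon).$$
The hypothesis of (ii) gives $\rho_p+\lambda\rho_r\ne0$, and Proposition 5 applies.

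**Case (iii).** Let $\ell_{\pi q}$ be the coefficient of $\langle\nabla q\rangle$ on the left side of (1e) in (DNMR). The vector blocks of (DNMR) and (IS) give, respectively,
$$c_T^2=\frac{\beta_\pi}h+\frac{d_5\ell_{\pi q}}2,\qquad c_T^2=\frac{h\alpha_1^2+2\alpha_1+\beta_1}{2\beta_2(h\beta_1-1)}.$$
Use $c_T>0$ as a parameter in place of $\beta_\pi$ or $\beta_2$. Condition (T) then amounts to the nonvanishing of finitely many rational functions of the parameters. By (18) and (19), $\mathfrak s$ and $\mathfrak b$ are also rational functions. It therefore suffices to find one parameter value at which (T) holds and $\mathfrak s\mathfrak b\ne0$.

For (DNMR), take the minimal model with small $\beta_q$ and use case (i).

For (IS), take $\alpha_i=\gamma_i=0$ and each $\beta_i/(nT)$ constant. Then $J_i=0$ by particle conservation. The system reduces to (E), with
$$\beta_\Pi=1/\beta_0,\qquad\beta_q=1/\beta_1,\qquad\beta_\pi=1/(2\beta_2).$$
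As $\beta_q\to0$, the two factors in (ii) tend to
$$-\beta_\pi(c_L^2-\beta_\pi/h)\quad\text{and}\quad P_\varepsilon-(1+2P_\varepsilon)\beta_\pi/h.$$
The first is nonzero, and the second vanishes for at most one value of $\beta_\pi$. This provides the required parameter value.

**Case (iv).** Fix $k\neq0$ and consider the symbol of (L). The two columns corresponding to $\hat q\perp k$ are divisible by $\omega$. The seven rows for $\varepsilon,\Pi,\pi$ vanish in the $\hat q$ columns, and are divisible by $\omega$ outside the three $v$ columns.

Every term in the determinant is therefore divisible by $\omega^{2+4}$. Thus the eigenvalue of $A(U,\xi)$ corresponding to $\omega=0$ has algebraic multiplicity at least six.

Since $\pi$ is nonzero and tracefree, we may choose $k$ that is not an eigenvector of $\pi$. Consider a kernel vector at $\omega=0$. For small $\pi$, equation (1e) forces $v=0$. The remaining equations are
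$$\hat\pi k=-(\hat P+\hat\Pi)k,\qquad k\cdot\hat q=0,$$
$$\big[\beta_q\hat\alpha+(d_6\Pi-d_5)\hat P+(d_4-d_5)\hat\Pi\big]k+\big[d_7\hat\alpha+d_8\hat P\big]\pi k=0.$$
Both brackets must vanish. By the hypothesis of (iv), these two conditions are independent near $\bar U$. The kernel has dimension $14-3-3-1-2=5$, which is less than six. Hence $A(U,\xi)$ is not diagonalizable. ∎

## 5. Proof of Theorem 3

Use the norm $\|\psi\|_{H^s}=\|(1-\Delta)^{s/2}\psi\|$. Let $\mathcal N$ be a closed ball of states about $\bar U$ on which (4) and Theorem 2 hold. Choose the ball of data so small that its members take values in the concentric ball of half the radius.

For $m\in\mathbb N$, let $\mathcal S_m$ be the set of data having an $\mathcal N$-valued solution on $[0,1/m]$ with $\|U-\bar U\|_{L^\infty H^s}\le m$. Every datum admitting a solution belongs to some $\mathcal S_m$.

By (4) and Sobolev embedding, these solutions are uniformly Lipschitz in $(t,x)$, and their time derivatives are bounded in $H^{s-1}$. The Arzelà–Ascoli theorem and weak compactness show that $\mathcal S_m$ is closed in the ball of data. It remains to show that it has empty interior.

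Suppose that $\mathcal S_m$ contains a ball of radius $\rho$ about $U_0$. After moving the centre slightly and reducing $\rho$, we may assume that $U_*=U_0(0)$ is chiral.

By Theorem 2, there is a unit vector $\xi$ for which the real matrix $A_*=A(U_*,\xi)$ has a nonreal eigenvalue or a nontrivial Jordan block. In either case, $\sup_{R>0}|e^{-iRA_*}|=\infty$. Given $\mu>0$, we can therefore choose $R>0$ and a unit complex row vector $\ell$ with
$$|\ell e^{iRA_*}|\le\mu.$$

Choose a real $\phi\in C_c^\infty(\mathbb R^3)$ with $\|\phi\|=1$ and $\phi(0)=0$. For large $\Lambda$ and $0\le t\le R/\Lambda$, define
$$\Phi(t,x)=\Lambda^{3/4}\phi(\Lambda^{1/2}x)\,e^{-i\Lambda\xi\cdot x}\,\ell e^{i\Lambda tA_*}.$$

Take any datum in $\mathcal S_m$ with value $U_*$ at the origin, and let $U$ be a corresponding solution. By the commutator estimate, $V=(\xi\cdot\partial)^sU$ satisfies
$$\|V\|\le m,\qquad\|\partial_tV+A^j(U)\partial_jV\|\le C_m.$$
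On the support of $\Phi$ we have $|U-U_*|\le C\Lambda^{-1/2}$. Hence
$$\partial_t\Phi+\partial_j(\Phi A^j(U))=i\Lambda\Phi\,\big(A_*-A(U,\xi)\big)+O_{L^2}(\Lambda^{1/2})=O_{L^2}(\Lambda^{1/2}).$$
Integrating $\frac d{dt}\int\Phi V\,dx$ over $[0,R/\Lambda]$ gives
$$\Big|\int\Phi(0,x)V(0,x)\,dx\Big|\le\mu m+C_{m,R}\Lambda^{-1/2}.\tag{20}$$
The constant is uniform over all such data.

Apply (20) to $U_0$ and to $U_0+\psi$, and subtract. Treating real and imaginary parts separately, we find that every complex $\psi$ with $\psi(0)=0$ and $\|\psi\|_{H^s}<\rho$ satisfies
$$\Big|\int\Phi(0,x)\,(\xi\cdot\partial)^s\psi\,dx\Big|\le4\mu m+4C_{m,R}\Lambda^{-1/2}.$$

Now take $\psi=\frac\rho2\Lambda^{-s}\Phi(0,\cdot)^*$. As $\Lambda\to\infty$, both $\|\psi\|_{H^s}$ and the left side tend to $\rho/2$. Thus $\rho\le8\mu m$. Since $\mu>0$ was arbitrary, this is a contradiction. ∎
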